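# Mean-field Bose dynamics at positive temperature: optimal rate, Coulomb forces and Gibbs initial data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caporaletti, Deuchert and Schlein studied a partially condensed mean-field Bose gas released from a trap $|x|^s$ with $s\le 3/2$. For nearly quasi-free initial states, they showed that it is described by a Hartree condensate and a free thermal cloud, with an error $N^{1/2}T_c^{3/4}$ that grows triple-exponentially in time. We remove the restriction on $s$, reduce the growth to a single exponential, and obtain the optimal rate $(NT_c)^{1/2}$. We also treat Coulomb interactions, and we derive the effective dynamics starting from the interacting Gibbs state itself.

## 1. Setting and results

Let $\mathfrak h=L^2(\mathbb R^3)$. On the bosonic Fock space $\mathscr F(\mathfrak h)$, let $\Omega$ be the vacuum, $\mathcal N$ the number operator, $d\Gamma(J)$ the second quantization of $J$, and $W(f)=e^{a^*(f)-a(f)}$. For $N\ge1$ the Hamiltonian acts on each particle-number sector as
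$$H=-\sum_j\Delta_j+\frac1N\sum_{i<j}v(x_i-x_j).$$
Throughout, $v\in L^{3,\infty}+L^\infty$ is real and even. This includes $\pm|x|^{-1}$.

For a state $\Gamma$, put $\Gamma_t=e^{-itH}\Gamma e^{itH}$, and let $\Gamma_t^{(1)}$ be its one-particle density matrix. We write $\|\cdot\|_p$ for Lebesgue and Schatten norms, $\|\cdot\|$ for Hilbert-space and operator norms, and $\rho_\gamma(x)=\gamma(x,x)$. Constants $C,c>0$ depend only on $v$, the trap and the constants in the hypotheses, and $a\lesssim b$ means $a\le Cb$. **The symbol $C_t$ always stands for $Ce^{Ct}$, with $t\ge0$.**

Given $\phi\in\mathfrak h$ and a trace-class $\gamma\ge0$, the effective evolutions are
$$i\partial_t\phi_t=(-\Delta+N^{-1}v*|\phi_t|^2)\phi_t,\quad\phi_0=\phi,\qquad \gamma_t=e^{it\Delta}\gamma e^{-it\Delta}.\tag{1.1}$$
We also use the Hartree–von Neumann equation
$$i\partial_t\omega_t=[-\Delta+N^{-1}v*\rho_{\omega_t},\omega_t].\tag{1.2}$$

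The initial states of [CDS] are indexed by unit vectors $\xi\in\mathscr F(\mathfrak h\oplus\mathfrak h)$. Their Araki–Woods definition is equivalent to
$$\operatorname{tr}[\Gamma_\xi(\phi,\gamma)W(f)]=e^{2i\operatorname{Im}\langle\phi,f\rangle}\big\langle\xi,W\big(\sqrt{1+\gamma}f\oplus-\overline{\sqrt\gamma f}\big)\xi\big\rangle .\tag{1.3}$$
For $\xi=\Omega$ this is the quasi-free state with condensate $\phi$ and thermal cloud $\gamma$. We set
$$M=\langle\xi,\mathcal N\xi\rangle,\qquad\theta=1+\|\gamma\|,\qquad T_c=N^{2s/(6+3s)}.$$
Up to a constant, $T_c$ is the critical temperature in the trap $|x|^s$.

### Previous results

To my knowledge, the best result on this problem is that of Caporaletti, Deuchert and Schlein [CDS]. They assume:

- $v\in L^1\cap W^{1,p}$ with $p>3$, and $\hat v\in L^1$;
- $\|\phi\|^2+\operatorname{tr}\gamma=N$, and $\phi$ is a multiple of a fixed $H^3$ function;
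- $\gamma$ is $H^3$-regular, $\|\gamma\|\lesssim T_c$, and $\iint|\hat\gamma(p,q)|\,dp\,dq\lesssim T_c^{3/2}$;
- $\langle\xi,\mathcal N^{44}\xi\rangle\lesssim1$ and $0<s\le3/2$.

For $\Gamma=\Gamma_\xi(\phi,\gamma)$ they prove
$$\big\|\Gamma_t^{(1)}-|\phi_t\rangle\langle\phi_t|-\gamma_t\big\|_1\lesssim N^{1/2}T_c^{3/4}\exp(c\exp(c\exp(ct))).\tag{1.4}$$
They remark that, under the same hypotheses, the rate becomes $(NT_c)^{1/2}$ if one compares with (1.2) instead.

Related work does not cover a macroscopic thermal cloud out of equilibrium.

- The Coulomb results [FKS, KP, CLS] and the exponential bounds [GRD] concern complete condensation.
- The mixed-state results [A, GP, GLW, LW] concern data close to a tensor power $\sigma^{\otimes N}$. Bosonic states with a macroscopic cloud are far from these, because $\sigma^{\otimes2}$ has weight $(1-\operatorname{tr}\sigma^2)/2$ on the antisymmetric subspace.
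- The papers [DS, DNN] describe Gibbs states statically, and [NZZ] treats equilibrium time correlations on the torus in the classical-field regime.

### New results

The hypotheses of the first theorem are implied by those of [CDS].

**Theorem 1.** Let $s>0$ and $v\in L^1\cap L^\infty$. Let $\Gamma=\Gamma_\xi(\phi,\gamma)$, where $\|\phi\|^2+\operatorname{tr}\gamma=N$ and
$$M\lesssim1,\qquad\|\phi\|_{H^2}^2\lesssim N,\qquad\|\gamma\|\lesssim T_c,\qquad\sup_t\|\rho_{\gamma_t}\|_\infty\lesssim T_c^{3/2}.$$
Then
$$\big\|\Gamma_t^{(1)}-|\phi_t\rangle\langle\phi_t|-\gamma_t\big\|_1\le C_t\big(\sqrt{NT_c}+N^{3/8}T_c^{7/8}+T_c^{3/2}\big).\tag{1.5}$$
The right side can be replaced by $C_t\sqrt{NT_c}$ in each of the following cases:

1. $s\le2$;
2. $s>0$ is arbitrary and $\gamma$ is the ideal-gas cloud
$$\gamma=P^\perp\big(e^{(h-\mu)/T}-1\big)^{-1},\qquad h=-\Delta+|x|^s,\quad\mu<\inf\operatorname{spec}h,\quad T\lesssim T_c,\tag{1.6}$$
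where $P^\perp$ removes the ground state. The two bounds on $\gamma$ then hold automatically.

For every $s$, the rate in (1.5) is smaller than that in (1.4) by a power of $N$. At $s=3/2$ it improves from $N^{5/7}$ to $N^{9/14}$. For the harmonic trap, which (1.4) excludes, it is $N^{2/3}$.

The second theorem needs no regularity or diluteness of the data, and allows singular interactions.

**Theorem 2.** Let $\omega_0=|\phi\rangle\langle\phi|+\gamma$ have trace $N$. Let $\Gamma=\Gamma_\xi(\phi,\gamma)$ and $\Lambda=(1+\|\gamma\|)(1+M)$.

(a) For every $v\in L^{3,\infty}+L^\infty$, $\ \|\Gamma_t^{(1)}-\omega_t\|_1\le C_t(\sqrt{N\Lambda}+\Lambda)$.

(b) If $\hat v\in L^1$, then $\|\Gamma_t^{(1)}-\omega_t\|_1\le C_t(\|\Gamma^{(1)}-\omega_0\|_1+\Lambda)$. For $\xi=\Omega$ this bound is $C_t(1+\|\gamma\|)$.

(c) If $v\in L^{3,\infty}$, then $\|\omega_t-|\phi_t\rangle\langle\phi_t|-\gamma_t\|_1\le C_tN^{11/12}\|\gamma\|^{1/12}$.

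**Optimality.** Let $e$ be a unit vector with $\gamma e=\|\gamma\|e$ and $\langle e,\phi\rangle\ge0$, and take $\xi=W(\sqrt M e\oplus0)\Omega$. By (1.3), $\Gamma=\Gamma_\Omega(\phi+\sqrt{M\theta}\,e,\gamma)$. Hence
$$\|\Gamma^{(1)}-\omega_0\|_1^2\ge\|(\Gamma^{(1)}-\omega_0)e\|^2\ge M\theta\|\phi\|^2+(M\theta)^2 .$$
So Theorem 2(a) is sharp when $\|\phi\|^2\ge cN$ and $M\ge1$. If also $\|\gamma\|\ge cT_c$, the rate $\sqrt{NT_c}$ in Theorem 1 is sharp. This example is a variant of one in [CDS].

The third theorem concerns true equilibrium states. Let $h=-\Delta+w$, where $w\ge0$ is continuous and $w(x)\ge c|x|^s$ for large $|x|$ and some $s>0$. On states of finite energy define
$$\mathcal F(\Gamma)=\operatorname{tr}[(H+d\Gamma(w))\Gamma]+T\operatorname{tr}[\Gamma\ln\Gamma].$$
Let $\mathcal F_N$ be its infimum over $N$-particle states. We consider two classes of interactions.

- **Regular:** $0\le v\in L^1$, $0\le\hat v\in L^1$ and $v\neq0$. Put $\kappa=0$.
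- **Coulomb:** $v=a/|x|$ with $a>0$. Put $\kappa=N^{1/3}$.

**Theorem 3.** Let $N\ge3$ be an integer and $1\le T\lesssim N^{2/3}$. Suppose $\operatorname{tr}\mathcal N\Gamma=N$ and $\mathcal F(\Gamma)\le\mathcal F_N+\delta$ with $\delta\ge0$. Put $\Lambda=(T+\kappa)\ln^2N+\delta$ and $\omega_0=\Gamma^{(1)}$. Then
$$\|\Gamma_t^{(1)}-\omega_t\|_1\le\begin{cases}C_t\Lambda&\text{in the regular case,}\\ C_t\sqrt{N\Lambda}&\text{in the Coulomb case.}\end{cases}\tag{1.7}$$
If we write $\Gamma^{(1)}=|\phi\rangle\langle\phi|+\gamma$ by splitting off the largest eigenvalue, then
$$\big\|\Gamma_t^{(1)}-|\phi_t\rangle\langle\phi_t|-\gamma_t\big\|_1\le C_tN(\Lambda/N)^{1/24}.\tag{1.8}$$

The canonical and grand canonical Gibbs states satisfy the hypothesis with $\delta=0$. The errors are $o(N)$ for every approximate minimizer with $\delta=o(N)$. Since $T_c\ll N^{2/3}$, temperatures below, at and above the critical one are covered. I do not claim that the rates in Theorems 2(c) and 3 are optimal.

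**Method.** We represent the state as a Gaussian mixture of nearly coherent states, extending the Glauber–Sudarshan representation. Each component follows its own Hartree evolution, with bounds depending only on its $L^2$ norm. Gaussian concentration then removes the randomness. For Gibbs states, the resulting sub-Gaussian bounds are transferred by the entropy inequality, as in Yau's relative entropy method.

## 2. The Hartree flow in $L^2$

We allow vector-valued $f=(f_j)\in L^2(\mathbb R^3;\ell^2)$ and write $ff^*=\sum_j|f_j\rangle\langle f_j|$. Every positive trace-class operator has this form, and $\|ff^*-gg^*\|_1\le(\|f\|+\|g\|)\|f-g\|$. Define
$$[f]=\sup_x\|v(x-\cdot)f\|.$$
For scalar $f$, Hölder's inequality in Lorentz spaces gives $[f]\lesssim\|f\|_{L^{6,2}}+\|f\|$. The endpoint Strichartz estimate states that $\|e^{i\tau\Delta}f\|_{L^2_\tau L^{6,2}_x}\lesssim\|f\|$ [KT, Theorem 10.1]. Summing over components,
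$$\int_0^1[e^{i\tau\Delta}f]^2d\tau\le C\|f\|^2.\tag{2.1}$$
The constants in Sections 2–4 depend on $v$ only through (2.1).

Call a real potential $V_\tau$ *tame* if $\int_k^{k+1}\|V_\tau\|_\infty d\tau\le C$ for all $k\ge0$. Let $U_\tau$ be the unitary propagator of $-\Delta+V_\tau$. Duhamel's formula, Minkowski's inequality and (2.1) give
$$\int_k^{k+1}[U_\tau f]^2d\tau\le C\|f\|^2,\qquad\text{hence}\qquad\int_0^t[U_\tau f]\,d\tau\le C(1+t)\|f\|.\tag{2.2}$$

**Lemma 4.** Let $\mathcal B=\{f:\|f\|^2\le8N\}$.

(i) For $f\in\mathcal B$, the Hartree equation in (1.1) has a unique global mild solution $f_t=\Phi_tf$ with $[f_t]\in L^2_{\rm loc}$. It conserves the norm, and its potential is tame. We take $\omega_t=f_tf_t^*$ as the solution of (1.2).

(ii) Suppose $g_t\in\mathcal B$ solves the Hartree equation with an additional source $r_t$, and $\int_0^t[g_\tau]d\tau\le C(1+t)\sqrt N$. Then
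$$\|\Phi_tf-g_t\|\le C_t\Big(\|f-g_0\|+\int_0^t\|r_\tau\|d\tau\Big).$$
In particular, $\Phi_t$ is $C_t$-Lipschitz on $\mathcal B$.

(iii) Solutions of (1.2) with trace at most $8N$ satisfy $\|\omega_t-\omega_t'\|_1\le C_t\|\omega_0-\omega_0'\|_1$.

*Proof.* By Cauchy–Schwarz,
$$\big\||v|*\big||f|^2-|g|^2\big|\big\|_\infty\le([f]+[g])\|f-g\|.\tag{2.3}$$
So the nonlinearities at $f$ and $g$ differ in norm by at most
$$N^{-1}([f]+[g])(\|f\|+\|g\|)\|f-g\|.$$
By (2.1), the Duhamel map is therefore a contraction on a ball of radius $C\sqrt N$ for the norm $\sup_I\|f_\tau\|+\|[f_\tau]\|_{L^2(I)}$, provided $|I|\le c$. The potential is real and lies in $L^1_IL^\infty$, so the $L^2$ norm is conserved. Iteration gives (i). The same difference bound, (2.2) and Grönwall's lemma give (ii).

For (iii), let $V,V'$ be the potentials and $U,U'$ the propagators. Put $d(t)=\int_0^t\|V_\tau-V'_\tau\|_\infty d\tau$, so that $\|U_t-U_t'\|\le d(t)$. Write $|\omega_0-\omega_0'|=gg^*$ and $\omega_0'=ff^*$. We have
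$$\omega_t-\omega_t'=U_t(\omega_0-\omega_0')U_t^*+\big(U_t\omega_0'U_t^*-U_t'\omega_0'U_t'^*\big).$$
By (2.3),
$$N\dot d(t)\le[U_tg]\|g\|+([U_tf]+[U_t'f])\|f\|\,d(t).$$
Thus $Nd(t)\le C_t\|g\|^2$ by (2.2) and Grönwall's lemma. Finally, $\|\omega_t-\omega_t'\|_1\le\|g\|^2+16Nd(t)$. ∎

From now on, $J$ denotes a self-adjoint operator on $\mathfrak h$ with $\|J\|\le1$. Let $\Pi$ be the nearest-point projection onto $\mathcal B$. For fixed $t$ and $J$, put
$$X=e^{itH}d\Gamma(J)e^{-itH},\qquad F(f)=\langle\Phi_t\Pi f,J\Phi_t\Pi f\rangle\quad(f\in\mathfrak h).$$
By Lemma 4, $F$ is globally $C_t\sqrt N$-Lipschitz.

## 3. Gaussian initial data

Let $(e_j)$ be an orthonormal eigenbasis of $\gamma$, and let $z_j$ be independent standard complex Gaussians. Put
$$u=\sum_jz_j\sqrt\gamma\,e_j,\qquad\psi=\phi+u,\qquad\omega_0=\mathbb E|\psi\rangle\langle\psi|=|\phi\rangle\langle\phi|+\gamma .$$
We use the sub-Gaussian norm $\|Y\|_{\rm sg}=\inf\{a>0:\mathbb Ee^{Y^2/a^2}\le2\}$ and three standard facts [B, G, J].

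- **Concentration.** If $Y$ is an $L$-Lipschitz real function of $\psi$, then $\|Y-\mathbb EY\|_{\rm sg}\le CL\|\gamma\|^{1/2}$.
- **Hypercontractivity.** Polynomials of degree at most $d$ in $z,\bar z$, and their $L^2$ limits, satisfy $\|P\|_{L^q(\mathbb P)}\le(q-1)^{d/2}\|P\|_{L^2(\mathbb P)}$ for $q\ge2$.
- **Gross's inequality.** Let $\mathcal N_{\rm OU}$ be the Ornstein–Uhlenbeck number operator. If $\Xi$ is Hilbert-space valued and $\mathbb E\|\Xi\|^2=1$, then $\mathbb E[\|\Xi\|^2\ln\|\Xi\|^2]\le2\langle\Xi,\mathcal N_{\rm OU}\Xi\rangle$.

Wick's rule gives
$$\operatorname{Var}\langle\psi,A\psi\rangle=\|\sqrt\gamma A\phi\|^2+\|\sqrt\gamma A^*\phi\|^2+\|\sqrt\gamma A\sqrt\gamma\|_2^2\le\operatorname{tr}\,\omega_0(A^*\gamma A+A\gamma A^*).\tag{3.1}$$
By truncation, this also holds for multiplication operators with $\operatorname{tr}|A|^2\omega_0<\infty$.

**Lemma 5.** We have $\big\|\,\|\psi\|-\sqrt{\operatorname{tr}\omega_0}\,\big\|_{\rm sg}\le C\sqrt\theta$. If $\operatorname{tr}\omega_0\le4N$, then also
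$$\|F(\psi)-\operatorname{tr}J\omega_t\|_{\rm sg}\le C_t\sqrt{N\theta}.$$

*Proof.* The first claim follows from concentration and $0\le\sqrt{\operatorname{tr}\omega_0}-\mathbb E\|\psi\|\le(\operatorname{Var}\|\psi\|)^{1/2}$. For the second, by concentration it suffices to bound $|\mathbb EF(\psi)-\operatorname{tr}J\omega_t|$.

Write $\omega_\tau=f_\tau f_\tau^*$, and let $U_\tau$ be the propagator with the deterministic potential $N^{-1}v*\rho_{\omega_\tau}$. Then $\chi_\tau=U_\tau\psi$ is Gaussian, its covariance has norm $\|\gamma\|$, and $\mathbb E|\chi_\tau\rangle\langle\chi_\tau|=\omega_\tau$. It solves the Hartree equation with source
$$r_\tau=-N^{-1}Y_\tau\chi_\tau,\qquad Y_\tau=v*(|\chi_\tau|^2-\rho_{\omega_\tau}).$$
By (3.1), $\mathbb EY_\tau(x)^2\le2\theta[f_\tau]^2$. The variables $Y_\tau(x)$ and $\chi_\tau(x)$ have degrees at most two and one. Cauchy–Schwarz and hypercontractivity therefore give
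$$\mathbb E\|r_\tau\|^2\le CN^{-2}\int\mathbb EY_\tau(x)^2\,\rho_{\omega_\tau}(x)\,dx\le C\theta[f_\tau]^2/N .$$
By (2.2) and Lemma 4(ii), $\mathbb E\,1_{\psi\in\mathcal B}\|\Phi_t\psi-\chi_t\|\le C_t\sqrt\theta$. So the event $\psi\in\mathcal B$ contributes at most $C_t\sqrt{N\theta}$ to $\mathbb E|F(\psi)-\langle\chi_t,J\chi_t\rangle|$.

Off this event the integrand is at most $2\|\psi\|^2\le4\big|\|\psi\|^2-\operatorname{tr}\omega_0\big|$. By (3.1), the last quantity has mean at most $C\sqrt{N\theta}$. ∎

The next lemma extends the Glauber–Sudarshan representation to the perturbed states (1.3).

**Lemma 6.** There is a random vector $\Xi\in L^2(\mathbb P;\mathscr F(\mathfrak h))$ with $\mathbb E\|\Xi\|^2=1$ such that
$$\Gamma_\xi(\phi,\gamma)=\mathbb E\,|W(\psi)\Xi\rangle\langle W(\psi)\Xi|,\qquad\mathbb E\langle\Xi,\mathcal N\Xi\rangle\le M,\qquad\mathbb E[\|\Xi\|^2\ln\|\Xi\|^2]\le2M .$$
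If $\xi=\Omega$, then $\Xi=\Omega$.

*Proof.* The Wiener–Itô–Segal isomorphism identifies $L^2(\mathbb P)$ with $\mathscr F(\mathfrak h\oplus\mathfrak h)$. Let $a_1,a_2$ be the annihilation operators of the two summands. Multiplication by $z_j$ becomes $a_1(e_j)+a_2^*(\bar e_j)$, and $\mathcal N_{\rm OU}$ becomes the number operator. Thus
$$\langle f,u\rangle=a_1(\sqrt\gamma f)+a_2^*(\overline{\sqrt\gamma f}).$$
On $L^2(\mathbb P;\mathscr F(\mathfrak h))=\mathscr F(\mathfrak h\oplus\mathfrak h\oplus\mathfrak h)$ it follows that
$$W(\psi)^*W(f)W(\psi)=e^{2i\operatorname{Im}\langle\psi,f\rangle}W(f)=e^{2i\operatorname{Im}\langle\phi,f\rangle}\,W\big(f\oplus\sqrt\gamma f\oplus-\overline{\sqrt\gamma f}\big).$$
The map
$$\iota(g\oplus g')=(1+\gamma)^{-1/2}g\oplus\gamma^{1/2}(1+\gamma)^{-1/2}g\oplus g'$$
is an isometry. It sends the argument of the Weyl operator in (1.3) to the argument just displayed.

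Let $\Xi$ be the image of $\xi$ under $\bigoplus_n\iota^{\otimes n}$. This map intertwines Weyl operators, so the two states in the lemma agree on every $W(f)$ and are equal. It also intertwines number operators, so
$$\mathbb E\langle\Xi,\mathcal N\Xi\rangle+\langle\Xi,\mathcal N_{\rm OU}\Xi\rangle=M.$$
Gross's inequality completes the proof. ∎

## 4. Quantum fluctuations around one Hartree trajectory

For a unit vector $e\in\mathfrak h$, let $K_e=d\Gamma(1-|e\rangle\langle e|)$.

**Proposition 7.** Let $0\le n\le2N$ and $0<\lambda\le1$. On the $n$-particle sector,
$$\exp\Big(\frac{\lambda\,(X-F(\sqrt n\,e))^2}{C_tN}\Big)\le e^{\lambda(K_e+2)}.\tag{4.1}$$
Letting $\lambda\to0$ gives
$$(X-F(\sqrt n\,e))^2\le C_tN(K_e+2).\tag{4.2}$$

Step 1 below uses Pickl's counting method [P, KP] and is a version of the exponential bound of [GRD]. We need it uniformly over all unit vectors $e\in L^2$.

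*Proof.* The cases $n\le1$ are trivial. For $n\ge2$ put
$$e_t=\Phi_t(\sqrt{n-1}\,e)/\sqrt{n-1},\qquad p=|e_t\rangle\langle e_t|,\qquad q=1-p,\qquad K=K_{e_t}.$$
By (2.2), $\int_0^t[e_\tau]d\tau\le C(1+t)$. Let $\Psi_t=e^{-itH}\Psi$, and let $\Psi^k$ be its component with $K=k$.

*Step 1.* We show that
$$\langle\Psi_t,e^{\lambda(K+1)/C_t}\Psi_t\rangle\le\langle\Psi,e^{\lambda(K_e+1)}\Psi\rangle.\tag{4.3}$$
First let $v$ be bounded. The difference between $H$ and the sum of the one-particle Hamiltonians generating $e_t$ is the bounded operator
$$H^\circ=\frac1N\sum_{i<j}v^\circ_{ij},\qquad v^\circ_{12}=v(x_1-x_2)-(v*|e_t|^2)(x_1)-(v*|e_t|^2)(x_2).$$
We have $q_1p_2v^\circ_{12}p_1p_2=0$ and $\|v^\circ_{12}p_1\|\le3[e_t]$. So the only blocks of $v_{12}^\circ$ that raise $K$ are $q_1q_2v^\circ_{12}p_1p_2$ and $q_1q_2v^\circ_{12}(p_1q_2+q_1p_2)$. By symmetry, $\|q_1q_2\Psi^k\|\le(k/n)\|\Psi^k\|$. Since $n\le2N$, we obtain
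$$|\langle\Psi^{k+d},H^\circ\Psi^k\rangle|\le6[e_t](k+1)\|\Psi^{k+d}\|\|\Psi^k\|,\qquad d=1,2.$$

Let $0<\lambda_t\le1$ and $g_k=e^{\lambda_t(k+1)}$, so that $g_{k+d}-g_k\le C\lambda_tg_k$. Differentiating in the interaction picture,
$$\begin{aligned}\frac d{dt}\sum_kg_k\|\Psi^k\|^2&=\dot\lambda_t\sum_k(k+1)g_k\|\Psi^k\|^2+\langle\Psi_t,i[H^\circ,e^{\lambda_t(K+1)}]\Psi_t\rangle\\&\le(\dot\lambda_t+C[e_t]\lambda_t)\sum_k(k+1)g_k\|\Psi^k\|^2 .\end{aligned}$$
The choice $\lambda_t=\lambda\exp(-C\int_0^t[e_\tau]d\tau)\ge\lambda/C_t$ proves (4.3).

For general $v$, apply this to $v1_{|v|\le L}$. The constants are uniform in $L$. As $L\to\infty$, the Hamiltonians converge on their common domain $H^2$, so the unitary groups converge strongly. The Hartree solutions converge by Lemma 4(ii), because $\|(v1_{|v|>L})*|g|^2\|_\infty\le[g]^2/L$. Hence (4.3) passes to the limit.

*Step 2.* Let $Y=d\Gamma(J)-n\langle e_t,Je_t\rangle$. Then
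$$Y=a^*(qJe_t)a(e_t)+a^*(e_t)a(qJe_t)+d\Gamma\big(q(J-\langle e_t,Je_t\rangle)q\big).$$
The three terms shift $K$ by $1$, $-1$ and $0$. On $\{K=k\}$ their norms are at most $1$, $1$ and $2$ times $\sqrt{n(k+1)}$.

Expand $Y^j$ into products of these terms. Each product maps different eigenspaces of $K$ to orthogonal subspaces. Therefore
$$\|Y^j\Psi_t\|^2\le(16n)^j\langle\Psi_t,(K+1)\cdots(K+j)\Psi_t\rangle.$$
Summing the exponential series, for $0<b<1$,
$$\langle\Psi_t,e^{bY^2/(16n)}\Psi_t\rangle\le\langle\Psi_t,(1-b)^{-K-1}\Psi_t\rangle .$$
Take $b=1-e^{-\lambda/C_t}\ge\lambda/(2C_t)$ and use (4.3).

Finally, $(n-1)\langle e_t,Je_t\rangle=F(\sqrt{n-1}\,e)$, so $|n\langle e_t,Je_t\rangle-F(\sqrt n\,e)|\le C_t\sqrt N$. After enlarging $C_t$, this change of centering costs at most a factor $e^\lambda$. This proves (4.1). ∎

## 5. Proof of Theorem 2(a) and (b)

For a state $\Gamma$ and an operator $\omega\ge0$ of trace $N$, define
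$$\mathcal E(\Gamma,\omega)=\sup_J\ \operatorname{tr}\Big[\Gamma\,\frac{(d\Gamma(J)-\operatorname{tr}J\omega)^2}{\mathcal N+N}\Big].$$

**Lemma 8.** Let $\omega_\tau$ solve (1.2) with trace $N$, and suppose $\mathcal E(\Gamma_\tau,\omega_\tau)\le E$ for $0\le\tau\le t$. Then
$$\|\Gamma_t^{(1)}-\omega_t\|_1\le2\sqrt{NE}+E.$$
If $\hat v\in L^1$, then also $\|\Gamma_t^{(1)}-\omega_t\|_1\le C_t(\|\Gamma^{(1)}-\omega_0\|_1+E)$.

*Proof.* Take $J=1$ and use $(n-N)^2/(n+N)\ge n-3N$. This gives $\operatorname{tr}\Gamma_t(\mathcal N+N)\le4N+E$. The first bound follows by Cauchy–Schwarz and duality.

For the second we use the evolution equation of the quantum empirical measure, as in [GP]. Let $\Gamma_\tau^\le$ be the compression of $\Gamma_\tau$ to $\{\mathcal N\le2N\}$. The discarded part satisfies
$$\operatorname{tr}\Gamma_\tau(\mathcal N+N)1_{\mathcal N>2N}\le9E.\tag{5.1}$$
Write $v(x-y)=\int b(x)b(y)\,d\nu(b)$, where $\nu$ is a finite signed measure on the functions $\cos(k\cdot x)$ and $\sin(k\cdot x)$. The interaction then equals $(2N)^{-1}\big(\int d\Gamma(b)^2d\nu-v(0)\mathcal N\big)$.

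Let $U_\tau$ be the propagator in (1.2), and put
$$J_\tau=U_\tau U_t^*JU_tU_\tau^*,\qquad B=d\Gamma(b)-\operatorname{tr}b\omega_\tau,\qquad L=i[b,J_\tau].$$
Then $\operatorname{tr}J_\tau\omega_\tau$ is constant, and
$$\frac d{d\tau}\operatorname{tr}\Gamma_\tau^\le d\Gamma(J_\tau)=\frac1N\int\operatorname{Re}\operatorname{tr}\big[\Gamma_\tau^\le B\,d\Gamma(L)\big]d\nu(b).$$
Split $d\Gamma(L)$ into $d\Gamma(L)-\operatorname{tr}L\omega_\tau$ and $\operatorname{tr}L\omega_\tau$. By Cauchy–Schwarz, the first part contributes at most $6NE$ to the trace. By (5.1), the second contributes at most $2N(\|\Gamma_\tau^{(1)}-\omega_\tau\|_1+9E)$. Now integrate in $\tau$, use (5.1) at both endpoints, take the supremum over $J$, and apply Grönwall's lemma. ∎

By Lemma 8, Theorem 2(a) and (b) follow from
$$\mathcal E(\Gamma_t,\omega_t)\le C_t\,\theta(1+M).\tag{5.2}$$

*Proof of (5.2).* Almost surely $\psi\ne0$. Put $e=\psi/\|\psi\|$ and
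$$Z=\frac{(X-\operatorname{tr}J\omega_t)^2}{\mathcal N+N},\qquad A=\frac{|F(\psi)-\operatorname{tr}J\omega_t|}{\sqrt N}+\big|\|\psi\|-\sqrt N\big|.$$
On sectors $n\le2N$, use (4.2) and $|F(\sqrt n\,e)-F(\psi)|\le C_t\sqrt N\,\big|\sqrt n-\|\psi\|\big|$. On sectors $n>2N$, use $Z\le n+N\le C(\sqrt n-\sqrt N)^2$. Together these give
$$Z\le C_t\big(K_e+1+(\sqrt{\mathcal N}-\|\psi\|)^2\big)+CA^2 .$$

Let $\mathcal N_\psi=W(\psi)\mathcal NW(\psi)^*=\mathcal N-a(\psi)-a^*(\psi)+\|\psi\|^2$. Since $K_e$ commutes with $W(\psi)$, we have $K_e\le\mathcal N_\psi$. Since $a(e)+a^*(e)\le2\sqrt{\mathcal N+1}$, we have $(\sqrt{\mathcal N+1}-\|\psi\|)^2\le\mathcal N_\psi+1$. Hence
$$W(\psi)^*ZW(\psi)\le C_t(\mathcal N+1)+CA^2.$$
By Lemma 6,
$$\operatorname{tr}\Gamma Z\le C_t(1+M)+C\,\mathbb E[\|\Xi\|^2A^2].$$
For a probability density $g$, the entropy inequality reads $\mathbb E[gY]\le\mathbb E[g\ln g]+\ln\mathbb Ee^Y$. With Lemmas 5 and 6 it gives
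$$\mathbb E[\|\Xi\|^2A^2]\le\|A\|_{\rm sg}^2(2M+\ln2)\le C_t\theta(1+M).\qquad∎$$

## 6. Decoupling the condensate from the cloud

In this section $\omega_0=|\phi\rangle\langle\phi|+\gamma$ has trace $N$, and
$$V_\tau=N^{-1}v*|\phi_\tau|^2,\qquad\varepsilon(t)=\|\omega_t-|\phi_t\rangle\langle\phi_t|-\gamma_t\|_1.$$

*Proof of Theorem 2(c).* Write $\gamma=ff^*$, and put $\varrho_\tau=\rho_{\gamma_\tau}/N$ and $\eta_\tau=\||v|*\varrho_\tau\|_\infty$. The vector $g_\tau=(\phi_\tau,e^{i\tau\Delta}f)$ solves the Hartree equation with a source satisfying
$$\|r_\tau\|\le\sqrt N\eta_\tau+\Big(\int V_\tau^2\rho_{\gamma_\tau}\Big)^{1/2}\le\sqrt N\Big(\eta_\tau+\sqrt{\eta_\tau\|V_\tau\|_\infty}\Big).$$
For $v\in L^{3,\infty}$ we have $\|v1_{|v|>L}\|_{5/2}\le CL^{-1/5}$. Splitting $v$ at height $L$ and optimizing gives $\eta_\tau\le C\|\varrho_\tau\|_{5/3}^{5/6}$.

The orthonormal Strichartz inequality [FLLS] states that $\|\rho_{\gamma_\tau}\|_{L^{5/3}(\mathbb R\times\mathbb R^3)}\le C\|\gamma\|_{5/4}$. Since $\|\gamma\|_{5/4}\le N^{4/5}\|\gamma\|^{1/5}$, we get
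$$\int_0^t\eta_\tau d\tau\le C\sqrt t\,(\|\gamma\|/N)^{1/6}.$$
As $V$ is tame, $\int_0^t\|r_\tau\|d\tau\le C_t\sqrt N(\|\gamma\|/N)^{1/12}$. Lemma 4(ii) concludes the proof. ∎

The optimal rate needs a finer argument. It uses local smoothing to express that fast particles are barely affected by the condensate.

**Proposition 9.** Let $v\in L^1\cap L^\infty$ and $\|\phi\|_{H^2}^2\lesssim N$. Put $D=\sup_{k\ge0}\int_k^{k+1}\|\rho_{\gamma_\tau}\|_\infty d\tau$. Then
$$\varepsilon(t)\le C_t\big(D+D^{1/2}N^{3/8}\theta^{1/8}\big).$$

*Proof.* Let $Q_z$, $z\in\mathbb Z^3$, be the unit lattice cubes.

*Step 1: the condensate potential is localized.* We claim that
$$\sum_z\sup_{\tau\le t}\|V_\tau\|_{L^2(Q_z)}\le C_t.\tag{6.1}$$
For $\tau\le t$, Lemma 4(ii) and Duhamel's formula give
$$\|\phi_{\tau+\epsilon}-\phi_\tau\|\le C_t\|\phi_\epsilon-\phi\|\le C_t\epsilon\sqrt N.$$
Using the equation, $\|\partial_\tau\phi_\tau\|+\|\phi_\tau\|_{H^2}\le C_t\sqrt N$ for almost every $\tau\le t$.

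Let $\chi_z$ be translates of a smooth compactly supported function, with $\chi_z=1$ on $Q_z$. By Sobolev's inequality and differentiation of $\|\chi_z\phi_\tau\|_{H^1}^2$,
$$\sup_{\tau\le t}\|\phi_\tau\|_{L^4(Q_z)}^2\lesssim\|\chi_z\phi\|_{H^1}^2+\int_0^t\big(\|\chi_z\partial_\tau\phi_\tau\|^2+\|\chi_z\phi_\tau\|_{H^2}^2\big)d\tau .$$
The sum over $z$ is at most $C_tN$. A translate of a unit cube is covered by eight lattice cubes, so Minkowski's inequality and $v\in L^1$ give (6.1).

*Step 2: scattering of the cloud.* Let $U_\tau$ be the propagator with potential $V_\tau$. Define $A_z,B_z:\mathfrak h\to L^2([0,t]\times Q_z)$ by
$$(A_zf)(\tau)=1_{Q_z}U_\tau f,\qquad(B_zf)(\tau)=1_{Q_z}V_\tau e^{i\tau\Delta}\sqrt\gamma f .$$
Duhamel's formula reads
$$(U_t-e^{it\Delta})\gamma=-iU_t\sum_zA_z^*B_z\sqrt\gamma.$$
Since $\|B_z\|_2^2=\int_0^t\int_{Q_z}V_\tau^2\rho_{\gamma_\tau}$, estimate (6.1) gives $\sum_z\|B_z\|_2\le C_t\sqrt D$.

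Split $A_z=A_z^\le+A_z^>$ by inserting the momentum cutoffs $1_{|p|\le R}$ and $1_{|p|>R}$ between $1_{Q_z}$ and $U_\tau$. The low part has Hilbert–Schmidt norm
$$\|A_z^\le\|_2^2=t\,\|1_{Q_z}1_{|p|\le R}\|_2^2=CtR^3.$$
For the high part we use the local smoothing estimate $\||\nabla|^{1/2}e^{i\tau\Delta}f\|_{L^2([0,1]\times Q_z)}\le C\|f\|$ [CS]. With Duhamel's formula and Minkowski's inequality it gives $\|A_z^>\|\le C_tR^{-1/2}$.

By Hölder's inequality for Schatten norms,
$$\|(U_t-e^{it\Delta})\gamma\|_1\le\sum_z\|B_z\|_2\big(\|A_z^\le\|_2\sqrt\theta+\|A_z^>\|\sqrt N\big).$$
Choosing $R=(N/\theta)^{1/4}$ bounds this by $C_tD^{1/2}N^{3/8}\theta^{1/8}$.

*Step 3: Grönwall.* The potential in (1.2) differs from $V_\tau$ in sup norm by at most $N^{-1}\big(\|v\|_\infty\varepsilon(\tau)+\|v\|_1\|\rho_{\gamma_\tau}\|_\infty\big)$. Compare $\omega_t$ with $U_t\omega_0U_t^*=|\phi_t\rangle\langle\phi_t|+U_t\gamma U_t^*$. This yields
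$$\varepsilon(t)\le2\|(U_t-e^{it\Delta})\gamma\|_1+C(1+t)D+C\int_0^t\varepsilon(\tau)d\tau ,$$
and the claim follows. ∎

**Lemma 10.** The cloud (1.6) satisfies $\|\gamma\|\lesssim T_c$ and $\sup_\tau\|\rho_{\gamma_\tau}\|_\infty\lesssim T_c^{3/2}$. If $s\ge2$, it also satisfies $D\lesssim T_c^{1+1/s}$.

*Proof.* We have $h\ge c$, and $h-\mu\ge ch$ on the range of $P^\perp$. Since $(e^{cy}-1)^{-1}\le C/(y+y^2)$,
$$\gamma\le C\sum_E\frac{T_c}E\Big(1+\frac{h^2}{E^2}\Big)^{-1},\qquad E\in\{1,2,4,\dots\},\ E\le T_c.\tag{6.2}$$
In particular, $\|\gamma\|\lesssim T_c$.

Put $w=|x|^s$. For $f$ in the core $C_c^\infty$,
$$\|hf\|^2=\|\Delta f\|^2+\|wf\|^2+2\int w|\nabla f|^2-\int(\Delta w)|f|^2 .$$
By Hardy's inequality, $\Delta w\le\frac12w^2+C(1+|x|^{-2})\le\frac12w^2+Ch^2$ as quadratic forms. Hence $\Delta^2+w^2\le Ch^2$. Inversion reverses operator order, so $(1+h^2/E^2)^{-1}$ is bounded both by $C(1+|p|^4/E^2)^{-1}$ and by $C(1+|x|^{2s}/E^2)^{-1}$.

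After free evolution for a time $\tau$, an operator $g(p)$ has density $(2\pi)^{-3}\int g$, and an operator $g(x)$ has density $(4\pi\tau)^{-3}\int g$. The evolved density of $(1+h^2/E^2)^{-1}$ is therefore at most $CE^{3/2}$. For $s\ge2$ it is also at most $C\tau^{-3}E^{3/s}$, so its sup norm has time integral at most $CE^{1+1/s}$. Summing over $E$ in (6.2) proves both density bounds. ∎

*Proof of Theorem 1.* Theorem 2(a) and Proposition 9, with $\theta\lesssim T_c$ and $D\lesssim T_c^{3/2}$, give (1.5). If $s\le2$, then $T_c^3\le N$ and the first term dominates.

For (1.6) with $s\ge2$, Lemma 10 and $N=T_c^{3/2+3/s}$ give $D^4\lesssim NT_c^3$ and $D^2\lesssim NT_c$. Proposition 9 then gives $\varepsilon(t)\le C_t\sqrt{NT_c}$. ∎

## 7. States of small relative entropy

Let $S(\Gamma|G)=\operatorname{tr}\Gamma(\ln\Gamma-\ln G)$. The Gibbs variational principle and the Golden–Thompson inequality give, for $Y\ge0$,
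$$\operatorname{tr}\Gamma Y\le S(\Gamma|G)+\ln\operatorname{tr}Ge^Y.\tag{7.1}$$
Let $\pi_m(k)=e^{-m}m^k/k!$. We have $k\ln(k/m)-k+m\ge(\sqrt k-\sqrt m)^2$. So, by Chernoff's bound, a variable $n$ with law $\pi_m$ satisfies
$$\mathbb P\big(\pm(\sqrt n-\sqrt m)\ge r\big)\le e^{-r^2},\qquad r\ge0.\tag{7.2}$$

**Proposition 11.** Let $\|\varphi\|=1$ and $N_0\ge0$, and let $\omega_0=N_0|\varphi\rangle\langle\varphi|+\gamma$ have trace $N$. Put $G=\Gamma_\Omega(0,\omega_0)$ and $\theta=1+\|\gamma\|$. Every state $\Gamma$ satisfies, with $S=S(\Gamma|G)$,
$$\mathcal E(\Gamma_t,\omega_t)\le C_t\Big(\theta(1+S)+\operatorname{tr}\Gamma\frac{(\mathcal N-N)^2}{\mathcal N+N}\Big).\tag{7.3}$$
Moreover, if $\langle\varphi,J\varphi\rangle=0$, then
$$\operatorname{tr}\Gamma\frac{(d\Gamma(J)-\operatorname{tr}J\omega_0)^2}{\mathcal N+N}\le C\theta(1+S).\tag{7.4}$$

*Proof.* Let $\psi=\zeta\varphi+u$, where $\zeta$ is an independent centered complex Gaussian of variance $N_0$. By Lemma 6, $G=\mathbb E|W(\psi)\Omega\rangle\langle W(\psi)\Omega|$.

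We can therefore sample the joint spectral distribution of the commuting pair $(\mathcal N,X)$ in $G$ as follows. Draw $\psi$. Then draw $n$ with law $\pi_{\|\psi\|^2}$. Then draw $x$ from the distribution of $X$ in $e^{\otimes n}$, where $e=\psi/\|\psi\|$.

Let $\omega_t^\zeta$ solve (1.2) with initial datum $|\zeta|^2|\varphi\rangle\langle\varphi|+\gamma$, and let $N_\zeta$ be its trace. Put
$$A=\big|\sqrt n-\|\psi\|\big|+\big|\|\psi\|-\sqrt{N_\zeta}\big|.$$
Conditionally on $\zeta$, Lemma 5 and (7.2) give $\|A\|_{\rm sg}\le C\sqrt\theta$.

Apply (4.1) to $e^{\otimes n}$ with $\lambda=1/4$, and combine it with the Lipschitz bound on $F$ and Lemma 5. Conditionally on $\zeta$ with $N_\zeta\le4N$, this gives
$$\big\|1_{n\le2N}(x-\operatorname{tr}J\omega_t^\zeta)\big\|_{\rm sg}\le C_t\sqrt{N\theta}.\tag{7.5}$$

Put $y=|x-\operatorname{tr}J\omega_t|/\sqrt{n+N}$, so that always $y\le\sqrt{n+N}$. There are three cases.

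- If $n>2N$, then $y\le C|\sqrt n-\sqrt N|$.
- If $n\le2N$ and $N_\zeta>4N$, then $y\le CA$.
- Otherwise (7.5) applies, and Lemma 4(iii) gives $\|\omega_t^\zeta-\omega_t\|_1\le C_t|N_\zeta-N|\le C_t\sqrt N(A+|\sqrt n-\sqrt N|)$.

Together, $\|(y-C_t|\sqrt n-\sqrt N|)_+\|_{\rm sg}\le C_t\sqrt\theta$. This variable is a function of $(n,x)$ alone. Apply (7.1) to the corresponding function of $(\mathcal N,X)$, squared and divided by $C_t\theta$. Since $(\sqrt n-\sqrt N)^2\le(n-N)^2/(n+N)$, we obtain (7.3).

For (7.4), take $t=0$. The distribution of $x$ then does not involve the Hamiltonian, so (7.5) holds for every $\zeta$ with $N'=N+N_\zeta$ in place of $N$. Also $\operatorname{tr}J\omega_0^\zeta=\operatorname{tr}J\omega_0$. If $n\le2N'$ and $N_\zeta\le4(n+N)$, then $N'\le5(n+N)$, and (7.5) controls $y$. Otherwise $y\le\sqrt{n+N}\le CA$. Hence $\|y\|_{\rm sg}\le C\sqrt\theta$, and (7.1) gives (7.4). ∎

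## 8. Proof of Theorem 3

We compare $\Gamma$ with the quasi-free state of Hartree theory, using positivity of $\hat v$ as in [DS]. We may assume $\Lambda\le N$, since the left sides of (1.7) and (1.8) are at most $2N$.

Put $\tilde v=v$ in the regular case, and $\tilde v(x)=a(1-e^{-N^{1/3}|x|})/|x|$ in the Coulomb case. Then $\tilde v(x)=\int e^{ik\cdot x}d\nu(k)$ for an even finite measure $\nu\ge0$. In the Coulomb case $d\nu\le C|k|^{-2}dk$. In both cases,
$$0\le\tilde v\le v,\quad\tilde v(0)\lesssim1+\kappa,\quad N\|v-\tilde v\|_1\lesssim\kappa,\quad\sup_p\int\frac{d\nu(k)}{1+|p-k|^2}\le C.\tag{8.1}$$
Let $I(f,g)=\frac12\iint\tilde v(x-y)f(x)g(y)\,dx\,dy$ and $I(f)=I(f,f)\ge0$. This form is also defined on finite real measures.

### Step 1: the reference state

For bounded $V\ge0$, let $\sigma_V=(e^{(h+V-\mu)/T}-1)^{-1}$, with $\mu$ chosen so that $\operatorname{tr}\sigma_V=N$.

Since $h$ has compact resolvent, bounded weak-$*$ convergence of $V$ implies norm-resolvent convergence of $h+V$. Since also $\operatorname{tr}e^{-h/T}<\infty$, the chemical potentials then converge. So $\sigma_V$ converges in operator norm, and hence in trace norm, because its trace is fixed. The Schauder–Tychonoff theorem on $\{0\le V\le\tilde v(0)\}$ therefore gives a solution of
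$$V=\tilde v*\varrho,\qquad\varrho=\rho_\sigma/N,\qquad\sigma=\sigma_V .$$
Let $\varphi$ be the normalized ground state of $h+V$, with energy $E_0$. Write $\sigma=N_0|\varphi\rangle\langle\varphi|+\sigma^\perp$. We claim that
$$\|\varrho\|_\infty+\|\varphi\|_\infty\le C,\qquad\sigma^\perp\le CT(1-\Delta)^{-1},\qquad I(|\varphi|^2)\ge c.\tag{8.2}$$

A fixed trial function $f\in C_c^\infty$ gives $\mu<E_0\le C$, because $\langle f,Vf\rangle\le\|v*|f|^2\|_\infty$. With $k_0=\lceil T\rceil$,
$$\sigma\le\sum_{k=1}^{k_0}e^{-k(h+V-\mu)/T}+Ne^{-k_0(h+V-\mu)/T}.$$
The Feynman–Kac bound $e^{-\tau(h+V)}(x,x)\le(4\pi\tau)^{-3/2}$ now gives $\rho_\sigma\lesssim T^{3/2}+N\lesssim N$. It also gives $|\varphi|^2\le Ce^{E_0}$. This proves the first claim, and it implies $\|V\|_\infty\le C$.

Ground states of these Schrödinger operators are simple [RS, Theorem XIII.47]. The spectral gap is thus a positive weak-$*$ continuous function on the compact set $\{0\le V\le C\}$, so it is at least $c$. Consequently $\sigma^\perp\le CT(h+V+1)^{-1}\le CT(1-\Delta)^{-1}$.

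Finally, $\int w|\varphi|^2\le C$ keeps half the mass of $|\varphi|^2$ in a fixed ball. Also $\tilde v\ge c$ on a fixed neighbourhood of $0$. Covering the ball by finitely many small cubes gives $I(|\varphi|^2)\ge c$.

Let $G=\Gamma_\Omega(0,\sigma)$, which is proportional to $e^{-d\Gamma(h+V-\mu)/T}$. For all finite-energy states with mean particle number $N$,
$$\mathcal F(\Gamma)=\mathcal F_*+TS(\Gamma|G)+\operatorname{tr}\Gamma\mathcal R,\tag{8.3}$$
where $\mathcal F_*$ does not depend on $\Gamma$, and
$$\mathcal R=\frac1N\sum_{i<j}v(x_i-x_j)-\sum_iV(x_i)+NI(\varrho).$$
With $\mathcal I=I(\sum_i\delta_{x_i}-N\varrho)\ge0$, expanding the square gives
$$\mathcal R\ge\mathcal I/N-\tilde v(0)\,\mathcal N/(2N).\tag{8.4}$$

### Step 2: an $N$-particle trial state

We show that
$$\mathcal F_N\le\mathcal F_*+C(T+\kappa)\ln^2N.\tag{8.5}$$

Let $p(n)$ be the distribution of $\mathcal N$ in $G$. It is a convolution of geometric distributions, hence log-concave, and it has mean $N$. The geometric distribution maximizes entropy at given mean. So, by Jensen's inequality,
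$$-\ln p(N)\le-\sum_np(n)\ln p(n)\le1+\ln(N+1).\tag{8.6}$$
The state $G_N=1_{\mathcal N=N}G/p(N)$ has $S(G_N|G)=-\ln p(N)\le C\ln N$. By (8.3), it remains to bound $\operatorname{tr}G_N\mathcal R$.

Take $\psi=\zeta\varphi+u$ as in Section 7, now with $u$ of covariance $\sigma^\perp$. Put $m=\|\psi\|^2$ and $e=\psi/\|\psi\|$. Then
$$\operatorname{tr}G_N\mathcal R=\frac{\mathbb E[\pi_m(N)R(\psi)]}{p(N)},\qquad R(\psi)=\langle e^{\otimes N},\mathcal Re^{\otimes N}\rangle\le NI(|e|^2-\varrho)+C\kappa\|e\|_4^4 .$$
Define
$$\eta_1=|\psi|^2-\mathbb E\big[|\psi|^2\,\big|\,\zeta\big],\qquad\eta=\eta_1-(\|u\|^2-\operatorname{tr}\sigma^\perp)|\varphi|^2,\qquad Y=\frac{I(\eta)}N+\frac{\kappa\|\psi\|_4^4}{N^2}.$$
Since $u\perp\varphi$, we have $|\psi|^2-m\varrho=\eta+(m-N)(|\varphi|^2-\varrho)$. By (8.2),
$$R(\psi)\le C\frac{N^2}{m^2}\Big(Y+\frac{(m-N)^2}N\Big).\tag{8.7}$$

Apply (3.1) conditionally on $\zeta$, and then use (8.1) and (8.2):
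$$\mathbb EI(\eta_1)\le\int\operatorname{tr}\big[\sigma\,e^{ik\cdot x}\sigma^\perp e^{-ik\cdot x}\big]d\nu(k)\le CTN.$$
Moreover, $\operatorname{Var}\|u\|^2\le CTN$ and $\mathbb E\|\psi\|_4^4=2\int\rho_\sigma^2\le CN^2$. Hence $\mathbb EY\le C(T+\kappa)$.

The variable $Y$ is an integral of squared moduli of polynomials of degree at most two. Minkowski's inequality and hypercontractivity give
$$\|Y\|_{L^q(\mathbb P)}\le Cq^2(T+\kappa),\qquad q\ge1.$$

On the event $|\sqrt m-\sqrt N|\le\ln N$, estimate (8.7) gives $R(\psi)\le C(Y+\ln^2N)$. We have $0\le\pi_m(N)\le1$ and $\mathbb E\pi_m(N)=p(N)$. Hölder's inequality with $q=\ln N$, together with (8.6), therefore gives
$$p(N)^{-1}\mathbb E[\pi_m(N)Y]\le p(N)^{-1/q}\|Y\|_{L^q(\mathbb P)}\le C(T+\kappa)\ln^2N .$$

Off this event, (7.2) gives
$$N^2m^{-2}\pi_m(N)\le2\pi_m(N-2)\le2e^{-(\ln N-1)^2}.$$
Since $\mathbb E[Y+(m-N)^2/N]\le CN$ and $p(N)^{-1}\le CN$, this part contributes at most $C$. This proves (8.5).

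### Step 3: conclusion

For the state $\Gamma$ in the theorem, (8.3)–(8.5) yield
$$TS(\Gamma|G)+N^{-1}\operatorname{tr}\Gamma\mathcal I\le C\Lambda.\tag{8.8}$$
It remains to control the particle number. Put $b=\tilde v*|\varphi|^2$ and $b_0=\langle\varphi,b\varphi\rangle$. By (8.2), $\|b\|_\infty\le C$ and $b_0\ge c$. We have
$$b_0(\mathcal N-N)=\big(d\Gamma(b)-\operatorname{tr}b\sigma\big)-\big(d\Gamma(b-b_0)-\operatorname{tr}(b-b_0)\sigma\big).$$
By Cauchy–Schwarz for $I$, the square of the first bracket is at most $C\mathcal I$. Estimate (7.4) applies to the second bracket, with $\theta=1+\|\sigma^\perp\|\le CT$. So (8.8) gives
$$\operatorname{tr}\Gamma\frac{(\mathcal N-N)^2}{\mathcal N+N}\le C\Lambda .$$

Let $\sigma_t$ solve (1.2) with initial datum $\sigma$. By (7.3), $\mathcal E(\Gamma_t,\sigma_t)\le C_t\Lambda$. Lemma 8 at $t=0$ gives $\|\Gamma^{(1)}-\sigma\|_1\le C\sqrt{N\Lambda}$, and Lemma 4(iii) then gives $\|\omega_t-\sigma_t\|_1\le C_t\sqrt{N\Lambda}$. Hence
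$$\mathcal E(\Gamma_t,\omega_t)\le2\mathcal E(\Gamma_t,\sigma_t)+2\|\omega_t-\sigma_t\|_1^2/N\le C_t\Lambda .$$
Since $\omega_0=\Gamma^{(1)}$, the two parts of Lemma 8 give (1.7).

The second eigenvalue of $\Gamma^{(1)}$ is at most $\|\sigma^\perp\|+\|\Gamma^{(1)}-\sigma\|_1\le C\sqrt{N\Lambda}$. In both cases $v\in L^{3,\infty}$, so Theorem 2(c) and (1.7) give (1.8). ∎
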